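# Exact Large-deviation Properties of the Simplex Cost of the Vertex Cover Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear-programming (LP) relaxation of the vertex cover problem is analyzed rigorously on Erdős–Rényi graphs with $N$ vertices and average degree $c$. The cost $S$ of an instance is the least number of simplex pivots leading from the slack basis to an optimum, and an instance is "easy" if the relaxation has an integer optimum. For every $c>0$ we prove a joint large-deviation principle, with an explicit rate function, for $S$ and the number of unavoidable half integers. The total variation distance between the cost distributions of easy and hard instances tends to zero for $c<e$. For $c>e$ it tends to one exponentially fast, and the two distributions lie on opposite sides of $S/N=1-3/(2c)$. In this phase the probability of an easy instance decays at a rate that is obtained in closed form and vanishes as $(c-e)^{5/2}$. For the optimal pivot rule, this proves and sharpens the picture that Takabe, Hukushima and Hartmann drew from simulations.

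## I. Introduction

Random ensembles of optimization problems often change from easy to hard at a sharp value of a control parameter, and statistical mechanics has been very successful in locating such transitions [1]. Much less is known about atypical instances. How rare is an easy instance inside the hard phase, and does an algorithm treat it differently from a typical one?

The vertex-cover (VC) problem on Erdős–Rényi (ER) graphs is a standard test case. Its replica symmetric (RS) phase gives way to replica symmetry breaking (RSB) at average degree $c=e$ [2]. At the same point leaf removal begins to leave an extensive core [3,4], and the LP relaxation ceases to be accurate [5,6]. Typical graphs are well understood. For $c<e$ the core consists of a few cycles with Poisson statistics [7,8], and the matching number obeys a central limit theorem for all $c$ [9].

Takabe, Hukushima and Hartmann [10] sampled the tails of the distribution of simplex iterations for two solvers. Their data suggest that a large-deviation principle holds. They also suggest that the total variation distance between the distributions for easy and hard instances becomes small for $c<e$ and stays positive for $c>e$. To our knowledge neither statement has been proved for any pivot rule. The large-deviation theory of local graph statistics [11] does not settle them, because hardness is not local. A bipartite cubic graph is easy, whereas a connected nonbipartite one, however large its girth, has no integer value in its LP optimum.

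Here we prove both statements for the shortest pivot sequence. Its length depends on the instance alone, bounds the cost of every simplex variant from below, and is attained by a polynomial-time rule. We also determine what the simulations left open: the rate function, the limiting distance in the RSB phase, the positions of the two peaks, and the exponential rate of easy instances.

The paper proceeds as follows. Section II expresses the cost through a decomposition of the graph. Section III counts graphs according to this decomposition. Section IV contains the theorems, and Sec. V discusses their scope.

## II. Vertex covers and LP relaxation

For a simple graph $G=(V,E)$ with $N$ vertices, the relaxed VC problem is

$$\text{Min. }\sum_{v\in V}x_v\quad\text{subject to}\quad x_u+x_v\ge1\ \ (uv\in E),\quad x_v\ge0. \tag{1}$$

The redundant bounds $x_v\le1$ are omitted. The extreme points take values in $\{0,\frac12,1\}$ [12]. The dual is the fractional matching problem, whose extreme points put weight $1$ on edges and weight $\frac12$ on odd cycles, all vertex-disjoint [13].

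Let $\tau^*$ be the optimal value and put $D=N-2\tau^*$. Let $H$ be the least number of non-integers in an optimal solution. We call $G$ *easy* if $H=0$ and *hard* otherwise. The *cost* $S$ is the least number of basis exchanges leading from the all-slack basis to one with an optimal solution.

A graph is *bicritical* if $x\equiv\frac12$ is its only optimal solution (2-bicritical in [14]). Such a graph has no vertex of degree below two. The graph without vertices counts as bicritical.

A *frame* of $G$ is a partition of $V$ into sets $\mathcal I,\mathcal A,\mathcal U,\mathcal H$ such that all neighbors of $\mathcal I$ lie in $\mathcal A$ and the following conditions hold.

- **(F1)** Each vertex of $\mathcal A$ has at least two neighbors in $\mathcal I$, and $\mathcal A$ can be matched into $\mathcal I$.
- **(F2)** $G[\mathcal U\cup\mathcal H]$ can be reduced to $G[\mathcal H]$ by repeatedly deleting a leaf together with its neighbor.
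- **(F3)** $G[\mathcal H]$ is bicritical.

We write $|\mathcal I|=I$, $|\mathcal A|=A$ and $|\mathcal U|=2U$. The separation of a bicritical part is classical [12,14,15]. The two-neighbor condition is the one that defines frozen vertices in warning propagation [16]. Here it makes the number of frames subexponential.

**Lemma 1.** *Every graph has at least one and at most $3^\chi$ frames, where $\chi$ is its largest number of vertex-disjoint cycles. In each frame, $\mathcal H$ is the set of vertices with value $\frac12$ in all optimal solutions, $|\mathcal H|=H$, and $\tau^*=A+U+H/2$. In particular $D=I-A$.*

*Proof.* Take a half-integral optimum with the fewest halves. Let $\mathcal I,\mathcal A,\mathcal H$ be its sets of zeros, ones and halves. Any feasible solution for $G[\mathcal H]$ can be substituted on $\mathcal H$, so (F3) holds. If a subset of $\mathcal A$ violated Hall's condition, giving it and its neighbors in $\mathcal I$ the value $\frac12$ would lower the objective. Hence $\mathcal A$ can be matched into $\mathcal I$. While some vertex of $\mathcal A$ has only one neighbor in $\mathcal I$, move both to $\mathcal U$. That neighbor is then a leaf of $G[\mathcal U\cup\mathcal H]$, so the process ends in a frame.

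Given any frame, let $M$ consist of a matching from (F1) and the pairs deleted in (F2). Let $x^0$ be $1$ on $\mathcal A$ and on the deleted neighbors, $\frac12$ on $\mathcal H$, and $0$ elsewhere. It is feasible with value $|M|+|\mathcal H|/2$. By (F3), every feasible $x$ has at least this value. Equality requires that $x=\frac12$ on $\mathcal H$, that $x_u+x_v=1$ on $M$, and that $x=0$ on the set $X$ of remaining vertices. This proves the statements on $\mathcal H$ and $\tau^*$.

Now keep $M$ and $X$ fixed, and let $M(v)$ be the partner of $v$. For any frame, the vector equal to $0$ on $\mathcal I$, $1$ on $\mathcal A$ and $\frac12$ elsewhere is optimal. Thus $X\subset\mathcal I$ and $\mathcal A=M(\mathcal I\setminus X)$, so $\mathcal I$ determines the frame.

As in the implication digraph of 2-SAT, draw an arc $u\to M(v)$ for each edge $uv\notin M$ with $v$ matched. No arc leaves $\mathcal I$. By (F1), each vertex of $\mathcal I\setminus X$ receives an arc from $\mathcal I$. Therefore $\mathcal I$ is the set reachable from $X$ and from the nontrivial strong components $C$ that it contains. For such a $C$, the set $M(C)\subset\mathcal A$ is another strong component, and $C\cup M(C)$ contains a cycle of $G$. So at most $\chi$ pairs $\{C,M(C)\}$ occur over all frames, and each pair offers three choices. ∎

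By this proof, the easy graphs are those with a vertex cover and a matching of equal size, the Kőnig–Egerváry graphs.

**Lemma 2.** *For every graph,*

$$S=\tau^*+\frac H2=N-I-U. \tag{2}$$

*The dual simplex method attains this number with a polynomial-time pivot rule.*

*Proof.* An optimal solution has at least $|M|+H=\tau^*+H/2$ positive entries $x_v$. Each pivot makes at most one of them basic, which gives the lower bound.

A basis is specified by the set $F$ of edges with nonbasic slack and the set $K$ of vertices with basic $x_v$. Each component of $(V,F)$ is of one of two kinds:

- a tree with exactly one vertex outside $K$, from which $x$ alternates $0,1,0,\dots$;
- a unicyclic graph inside $K$ with an odd cycle, on which $x=\frac12$.

The basis is dual feasible if a fractional matching supported on $F$ saturates $K$. A move between dual feasible bases that adds an edge to $F$ and a vertex $v$ to $K$ is a valid dual simplex pivot if the edge is violated before the move and $x_v>0$ after it. We use only such moves.

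First pivot on each edge of $M$, entering its end with $x^0=1$. Next take an extreme fractional perfect matching of $G[\mathcal H]$ and pivot on its edges of weight one. On each of its odd cycles $v_0,\dots,v_{2m}$, proceed in three stages:

1. Pivot on the edges $v_{2j-1}v_{2j}$, entering $v_{2j}$.
2. For $j=1,\dots,m$, pivot on $v_{2j-2}v_{2j-1}$, entering $v_{2j-1}$. The dual solution does not change.
3. Pivot on $v_{2m}v_0$, entering $v_0$. The dual weights on the cycle become $\frac12$.

The dual solution is now optimal, and $x$ sums to $H/2$ on $\mathcal H$. While $\mathcal H\not\subset K$, condition (F3) gives a violated edge $uv$ inside $\mathcal H$, with $x_u=0$. Pivot on it, entering the nonbasic vertex of the tree of $u$. That vertex receives the value $1$ or $\frac12$, and the dual solution is unchanged. We reach $x^0$ after $|M|+H$ pivots in total. An optimum with the fewest halves can be found in polynomial time [15], and so can the rest of the sequence. ∎

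From now on $G$ is an ER graph with edge probability $p$, where $Np\to c>0$.

## III. Rare-event counting

In this section we compute the expected number of frames with given sizes. Put $n=1/p$, $q=1-p$ and $w=p/q$. The letters $i,a,u,h,d$ denote the limits of $pI,pA,pU,pH,pD$.

The *weight* of a class of graphs on labeled parts of sizes $N_j$ is $\prod_j(n^{N_j}/N_j!)\sum_Gw^{|E(G)|}$. A function *bounds* a weight if it dominates $\limsup p\ln(\text{weight})$ along every sequence whose rescaled sizes converge. It is *attained* at a point if it equals the limit along some sequence converging to that point.

We use the functions

$$\eta(x)=x-x\ln x,\quad \omega(x)=x-\ln x,\quad f(x)=e^x-1-x,\quad g(x)=f(x)/x,$$

$$\zeta(k)=\frac k{e^k-1},\qquad \zeta^*(k)=\zeta+k=\zeta e^k,\qquad \theta(k)=\zeta\zeta^*=\Big(\frac{k/2}{\sinh(k/2)}\Big)^2 .$$

The function $\theta$ decreases from $1$ to $0$, and $L=-\theta'/\theta=\coth(k/2)-2/k$. Power series and convexity give, for $k\ge0$ and $0\le x\le1$,

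$$\zeta\le\frac2{2+k},\quad \theta\le\frac1{1+k^2/12}\le\frac3{2+k},\quad L\le\frac k6,\quad g(x)\le(e-2)x,\quad g'(x)\le\frac{1+x}2. \tag{3}$$

### A. The removable part

Write the weight of the edge sets meeting $\mathcal U$ and obeying (F2), with prefactor $n^{2U}/(2U)!$, as $q^{-U(U+H)}W_R(U,H)$. Let $T(\kappa)=\kappa e^{T(\kappa)}$ be the tree function, put $\Lambda=T-T^2/2$, and define

$$R(u,h)=\inf_{0<\kappa\le1/e}\Big[\Lambda(\kappa)-\tfrac12\Lambda(\kappa e^{-h})-u\ln\kappa\Big]. \tag{4}$$

This function is continuous. The bracket is strictly convex in $\ln\kappa$, so for $u>0$ it has a unique minimizer. There we set $\rho_R=T(\kappa)$ and $r=T(\kappa e^{-h})$, which gives

$$\omega(r)=\omega(\rho_R)+h,\qquad \partial_uR=\omega(\rho_R),\qquad \partial_hR=r/2. \tag{5}$$

Let $u_0(h)=1-T(e^{-1-h})/2$. Then $u=\rho_R-r/2$ if $u\le u_0(h)$, and $\rho_R=1$ otherwise.

**Lemma 3.** *$R$ bounds $W_R$. It is attained for $0<u<u_0(h)$, with any prescribed sequence $H$.*

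*Proof.* Under (F2) the deleted pairs form the only perfect matching of $G[\mathcal U]$. A *marking* gives each pair the values $(0,1)$, $(1,0)$ or $(\frac12,\frac12)$, and gives $\mathcal H$ the value $\frac12$, in such a way that every other edge of $G[\mathcal U\cup\mathcal H]$ meeting $\mathcal U$ has an end of value $1$. Its sign is $(-1)^j$, where $j$ counts the pairs of halves.

The signs of all markings sum to one. To see this, mark everything except the first deleted pair. Giving its leaf the value $0$ is always allowed. The other two choices are both allowed or both forbidden, and they have opposite signs. Induction finishes the argument.

We may therefore count marked graphs with signs. For $l=U-j$ there are $(2U)!/(l!\,j!\,2^j)$ marked matchings. The $\binom l2+l(2j+H)$ vertex pairs that join a $1$ to a $1$ or to a $\frac12$ are unrestricted. The other edges between zeros and ones define a digraph on $l$ matched pairs. A directed cycle would give a second perfect matching, whereas an acyclic digraph permits leaf removal. So (F2) holds exactly when this digraph is acyclic.

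The sum $\mathcal D_l$ of $w^{\#\text{arcs}}$ over acyclic digraphs on $l$ vertices satisfies [17]

$$\sum_l\mathcal D_l\,q^{\binom l2}\frac{z^l}{l!}=\frac1{\Delta_q(z)},\qquad \Delta_q(z)=\sum_jq^{\binom j2}\frac{(-z)^j}{j!}.$$

Since $l(l-1)+l(2j+H)=U(U-1+H)-j(j-1)-jH$, we obtain

$$\sum_UW_R(U,H)\,\kappa^U=\frac{\Delta_{q^2}(n\kappa q^H/2)}{\Delta_q(n\kappa)}. \tag{6}$$

Quotients of this kind also enumerate satisfiable 2-SAT formulas [18].

Let $Y=\sum_mY_m\kappa^m=-p\kappa\,\partial_\kappa\ln\Delta_q(n\kappa)$. The identity $\Delta_q'(z)=-\Delta_q(qz)$ gives

$$Y=\kappa\exp\Big(\sum_m\frac{1-q^m}{mp}Y_m\kappa^m\Big).$$

The fractions lie in $[0,1]$ and tend to one. By induction, $Y_m$ is nonnegative, is at most the $m$th coefficient of $T$, and converges to it. Hence $\Delta_q(n\kappa)\ne0$ for $|\kappa|<1/e$, and $-p\ln\Delta_q(n\kappa)\to\Lambda(\kappa)$ uniformly on $[0,1/e]$. Applying this also with $q^2$ in place of $q$, we find that $p$ times the logarithm of (6) tends to $\Lambda(\kappa)-\frac12\Lambda(\kappa e^{-h})$.

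As $W_R\ge0$, the upper bound follows. For $0<u<u_0(h)$ the minimizer in (4) is below $1/e$. Under the law proportional to $W_R\kappa^U$, Chernoff's inequality then gives $pU\to u$ in probability. So a term with $pU\to u$ carries a fraction $e^{-o(n)}$ of (6). ∎

### B. The bipartite part

Let $W_B(I,A)$ be the weight of bipartite graphs obeying (F1). Define a dividing curve by $a_0(i)=g(i)$ for $i\le1$, and by $a_0(i)=\zeta(k)f(i)$ for $i=\zeta^*(k)\ge1$. To each point with $0\le a\le i$ we attach parameters $(k,\xi,\rho_B)$:

- If $a\le a_0(i)$, then $k=0$, $\xi=i$ and $\rho_B=a/g(i)\le1$.
- If $a>a_0(i)$, then $\rho_B=\theta(k)$, where

$$i=k+\xi,\qquad a=k+\theta(k)g(\xi),\qquad 0\le\xi<\zeta(k). \tag{7}$$

Equation (7) has exactly one solution. Indeed, at fixed $i$ the expression for $a$ runs from $a_0(i)$ to $i$. By (3), its $k$-derivative satisfies

$$1-\theta g'(\xi)-\theta Lg(\xi)\ge\frac{1-\xi}2-\frac{k\xi}6\ge\frac{1-\xi}6>0 .$$

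We define

$$B(i,a)=i+a-(i-a)\ln\xi-a\ln\rho_B+k\,[a-\zeta^*(k)]. \tag{8}$$

With $B_0(i,a)=\eta(i)+\eta(a)+a\ln f(i)$ and $Q(k)=2k-k\zeta-k\ln\theta$, this can be written as

$$B=B_0(i-k,a-k)+(a-k)k+Q(k). \tag{9}$$

Because $Q'=k+\omega(\theta)$, the right side of (9) is stationary in $k$ at the solution of (7). In both regimes we therefore have

$$\partial_iB=a+\rho_B-\ln(\xi e^k),\qquad \partial_aB=\ln(\xi e^k/\rho_B). \tag{10}$$

On the dividing curve the two regimes give the same $\xi e^k$, $\rho_B$ and $B$. So $B$ is continuous on the cone $0\le a\le i$ and $C^1$ in its interior.

**Lemma 4.** *$B$ bounds $W_B$ and is attained for $0<a<i$.*

*Proof of the bound.* The degree condition alone gives $B_0$, which settles the case $a\le a_0(i)$.

For $a_0(i)<a<i$ we use an interpolation in the manner of Franz and Leone [19]. Put $z=\zeta(k)$, $\lambda=z/\xi>1$ and $f_p(m)=(1+w)^m-1-mw$. The function $f_p$ is convex. Identify each vertex of $\mathcal A$ with its neighborhood in $\mathcal I$. For $\sigma\in[0,1]$, let these neighborhoods occur with independent Poisson multiplicities. A set of size $m\ge2$ has mean $\sigma znw^m$, and a singleton has mean $(1-\sigma)znf_p'(kn)$.

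Let $\nu$ be the matching number, and let $C$ count the vertices of $\mathcal I$ covered by all maximum matchings. A new set raises $\nu$ exactly when it is not contained in these $C$ vertices. Hence, by convexity,

$$\begin{aligned}\frac{d}{d\sigma}\mathbb E\lambda^\nu&=(\lambda-1)zn\,\mathbb E\big[\lambda^\nu\{f_p(I)-f_p(C)-f_p'(kn)(I-C)\}\big]\\&\le(\lambda-1)zn\,\{f_p(I)-f_p(kn)-f_p'(kn)(I-kn)\}\,\mathbb E\lambda^\nu .\end{aligned}$$

The last braces tend to $e^kf(\xi)$. Since $znf_p'(kn)\to k$, the value at $\sigma=0$ is $\mathbb E\lambda^\nu=[\lambda-(\lambda-1)e^{-k}+o(1)]^I$. At $\sigma=1$, the outcomes with exactly $A$ sets, all of them matched, give

$$\mathbb E\lambda^\nu\ge(\lambda z)^Ae^{-znf_p(I)}\,I!\,n^{-I}\,W_B.$$

So $W_B$ is bounded by

$$\eta(i)-a\ln(\lambda z)+zf(i)+(\lambda-1)ze^kf(\xi)+i\ln[\lambda-(\lambda-1)e^{-k}].$$

This equals (8), by the identities

$$\lambda ze^k=\theta/\xi,\qquad z[f(i)-e^kf(\xi)]=k(1-\zeta+\xi),\qquad \lambda-(\lambda-1)e^{-k}=ie^{-k}/\xi .$$

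The case $a=i$ follows by adding isolated vertices to $\mathcal I$ and using continuity.

*Proof of attainment.* (i) Suppose $i\le1$ and $a\le g(i)$. Condition a random bipartite graph on all degrees in $\mathcal A$ being at least two. *Peel* it by repeatedly deleting a leaf in $\mathcal I$ together with its neighbor.

The graph converges locally to a branching process. In it, vertices of $\mathcal I$ have Poisson degree with mean $\rho_B(e^i-1)/i$, and the further neighbors of a vertex of $\mathcal A$ have generating function $(e^{is}-1)/(e^i-1)$. The standard peeling recursion [20] shows that a fraction at most $f(is_t)/f(i)+o(1)$ of $\mathcal A$ survives, for each fixed $t$, where

$$s_0=1,\qquad s_{t+1}=1-\exp[-\rho_B(e^{is_t}-1)/i].$$

For $0<s\le1$ we have $\rho_B(e^{is}-1)/i\le e^s-1<-\ln(1-s)$, so $s_t\to0$. With high probability, then, deleting $o(n)$ vertices of $\mathcal A$ leaves a graph that peels completely. There are only $e^{o(n)}$ choices for these vertices. Hence completely peelable graphs already attain $B_0$.

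(ii) Suppose the equations in (7) hold with $k>0$ and $0<\xi\le\zeta(k)$. We build the graph from three layers $(\mathcal I_j,\mathcal A_j)$, with no edge from $\mathcal I_j$ to $\mathcal A_{j'}$ when $j'>j$.

*Layer 1* is a peelable graph from (i) with rescaled sizes $(\xi,a-k)$. The edges from $\mathcal A_1$ to $\mathcal I_2\cup\mathcal I_3$ are unrestricted. The exponent is $B_0(\xi,a-k)+(a-k)k$.

*Layer 2* has $\lfloor k\zeta n\rfloor$ matched pairs. Each vertex of $\mathcal A_2$ chooses a nonempty set of further neighbors in $\mathcal I_2\cup\mathcal I_3$, a set of rescaled size $k$. The exponent is $\eta(k\zeta)+k\zeta\ln(e^k-1)$.

We require the resulting digraph on the pairs to be acyclic, so that the matching is unique. This costs only a polynomial factor. Under the normalized weights the choices are independent, and the mean out-degree tends to $k\zeta/(1-e^{-k})=\theta<1$. The expected number of directed cycles is therefore bounded, so some fixed set of $O(1)$ pairs meets all cycles with probability $n^{-O(1)}$. Independently, these pairs choose neighbors only in $\mathcal I_3$ with probability bounded away from zero.

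*Layer 3* has $K=\lfloor mn\rfloor$ vertices per side, where $m=k(1-\zeta)$. It has $E_3=\lfloor k^2n\rfloor$ edges, minimum degree at least two, and a perfect matching. The number of pairings obeying the degree condition is $E_3!\,([x^{E_3}]f(x)^K)^2$. The coefficient equals $f(k)^Kk^{-E_3}e^{o(n)}$ by the local limit theorem, and a fraction of the pairings bounded away from zero is simple [21].

We now use Frieze's theorem [22]: a uniform bipartite graph with $K+K$ vertices, minimum degree at least two and asymptotically $\alpha K$ edges, for a constant $\alpha>2$, has a perfect matching with high probability. Here $\alpha=k/(1-\zeta)>2$. The exponent of layer 3 is thus $2\eta(m)+2m\ln f(k)-k^2$.

No graph is produced twice. Peeling leaves exactly $\mathcal A_3$, whose neighborhood is $\mathcal I_3$. Once layer 3 is discarded, deleting leaves in $\mathcal A$ with their neighbors removes exactly layer 2. The exponents of layers 2 and 3 add up to $Q(k)$, so the total is (9).

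(iii) It remains to treat $i>1$ and $a<a_0(i)$. Given the degree condition, the probability that $\mathcal A$ can be matched decreases with $A$. By (ii) it is $e^{-o(n)}$ on the dividing curve, where $B=B_0$. The same therefore holds below the curve. ∎

### C. The bicritical part

Let $Z_H$ be the sum of $w^{|E|}$ over bicritical graphs on $H$ labeled vertices. At most $(\sum_v d_v-1)!!/\prod_v d_v!$ graphs have degrees $d_v$. For a standard Gaussian variable $\mathsf X$, this gives

$$Z_H\le\mathbb E\,f(\sqrt w\,\mathsf X)^H. \tag{11}$$

By Laplace's method, the weight $W_\beta=n^HZ_H/H!$ is bounded by

$$\beta(h)=\eta(h)+\sup_{y>0}\Big[h\ln f(y)-\frac{y^2}2\Big]=h-h\ln\zeta(y)-\frac{y^2}2 , \tag{12}$$

where in the last expression $y$ solves $h=y[1-\zeta(y)]$. Moreover $\beta'(h)=-\ln\zeta(y)$.

The remaining vertex pairs that meet $\mathcal A$ are unrestricted. The expected number of frames with given sizes is therefore exactly

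$$N!\,p^N\,q^{\binom N2-\binom A2-A(2U+H)-U(U+H)}\;W_BW_RW_\beta . \tag{13}$$

On the simplex $d+2a+2u+h=c$ with $d,a,u,h\ge0$, it is bounded by the continuous function

$$\Phi=c\ln c-c-\frac{c^2}2+\frac{a^2}2+a(2u+h)+u(u+h)+B(a+d,a)+R(u,h)+\beta(h). \tag{14}$$

### D. Stationary points

For $j\in\{0,1,2,3\}$ and $\ell\ge0$, with $\theta=\theta(\ell)$ and $\zeta=\zeta(\ell)$, put

$$\xi_j=\sqrt\theta\,e^{-j\ell/2},\qquad c_j(\ell)=j\ell+\xi_j+\theta\,\frac{e^{\xi_j}-1}{\xi_j}. \tag{15}$$

Let $\Pi_j$ be the point with $i=k+\xi_j$, $a=k+\theta g(\xi_j)$ and $u=\theta-r/2$, where $k$, $r$ and $h$ are given below. It lies on the simplex with $c=c_j(\ell)$.

| $j$ | $k$ | $r$ | $h$ |
|---|---|---|---|
| 0 | $0$ | $\theta$ | $0$ |
| 1 | $0$ | $\zeta^2$ | $\ell(1-\zeta)$ |
| 2 | $\ell$ | $\theta$ | $0$ |
| 3 | $\ell$ | $\zeta^2$ | $\ell(1-\zeta)$ |

The four families meet at $\ell=0$, where $c=e$. The function $c_0=\xi_0e^{\xi_0}$ decreases to zero, and the other three increase to infinity. For $c_1=\zeta^*e^\zeta$ this follows from $(\ln c_1)'=(1-\theta)/\ell$. For $j\ge2$ and $\ell>0$, we use $\xi_j'=-\xi_j(j+L)/2$, the bound $\xi_j\le\zeta$, and (3) to get

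$$c_j'\ge2(1-\xi_j)-L(\xi_j+2\theta)\ge\frac{2\ell}{2+\ell}-\frac\ell6\cdot\frac8{2+\ell}>0. \tag{16}$$

So each family meets a given simplex at most once.

**Lemma 5.**

*(a) At fixed $(d,h)$, every maximizer of $\Phi$ has $u\le u_0(h)$.*

*(b) The maximum of $\Phi$ on the simplex is zero. It is reached only at $\Pi_0$ if $c\le e$, and only at $\Pi_1$ if $c>e$.*

*(c) For $c>e$, the only maximizer on the face $h=0$ is $\Pi_2$, and $\Phi(\Pi_2)<0$.*

*Proof.* With the explicit $c$ in (14) held fixed, (5), (10) and (12) give

$$\begin{aligned}\partial_d\Phi&=a+\rho_B-\ln(\xi e^k),&\partial_a\Phi&=\omega(\rho_B)+2a+2u+h,\\ \partial_h\Phi&=a+u+r/2-\ln\zeta(y),&\partial_u\Phi&=\omega(\rho_R)+2a+2u+h.\end{aligned} \tag{17}$$

If $u>u_0(h)$, then $\omega(\rho_R)=1$. On the other hand $\omega(\rho_B)>1$ except on the arc $a=g(i)$, $i\le1$, which meets a line of constant $d$ at most once. Moving mass from $u$ to $a$ thus increases $\Phi$. This proves (a).

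The derivatives (17) are bounded below. Each is bounded above near any point where its own variable is positive. Furthermore $\partial_d\Phi\to\infty$ as $d\to0$, $\partial_u\Phi\to\infty$ as $u\to0$, and $\partial_a\Phi\to\infty$ as $a\to0$ at positive $d$. A maximizer on the simplex, or on the face $h=0$, therefore has $d,a,u>0$. It satisfies $\partial_a\Phi=\partial_u\Phi=2\partial_d\Phi$.

The first equation gives $\rho_B=\rho_R=\theta(\ell)$ for a unique $\ell\ge0$, so $k\in\{0,\ell\}$. By (a) and (5), the second equation reads $\xi e^k=\sqrt r$.

- If $h=0$, then $r=\theta(\ell)$, and the point is $\Pi_0$ or $\Pi_2$.
- If $h>0$, then also $\partial_h\Phi=\partial_d\Phi$, which means $\sqrt r=\zeta(y)$. Now (5) gives $\omega(\rho_R)=\omega(\zeta(y)^2)-y[1-\zeta(y)]=\omega(\theta(y))$. Hence $y=\ell$, and the point is $\Pi_1$ or $\Pi_3$.

Conversely, each $\Pi_j$ satisfies these equations. Along family $j$ we therefore have

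$$\frac{d\Phi}{dc}=\partial_d\Phi+\ln c-c=-\ln\frac{\theta e^{\xi_j}}{c\,\xi_j}=-\ln\Big(1+\frac{\delta_j}c\Big),\qquad \delta_j=\ell\Big[\frac{\sinh(j\ell/2)}{\sinh(\ell/2)}-j\Big]. \tag{18}$$

Here $\delta_0=\delta_1=0$, whereas $\delta_2,\delta_3>0$ for $\ell>0$. Since $\Phi\to0$ as $c\to0$, the function $\Phi$ vanishes on families 0 and 1. It is negative on families 2 and 3 for $c>e$. This proves (b) and (c). ∎

## IV. Results

We first obtain the rate functions, then compare easy and hard instances, and finally describe the graphs responsible for the difference.

### A. Rate functions

For $d,h\ge0$ with $d+h\le c$, define

$$J(d,h)=-\max\{\Phi:\ a,u\ge0,\ a+u=(c-d-h)/2\}. \tag{19}$$

This is a one-dimensional maximum of the explicit function (14), and it is continuous on the triangle.

**Theorem 1.** *For every $c>0$, the pair $(pD,pH)$ obeys the large-deviation principle with speed $N$ and rate function $J/c$. The probabilities $\Pr(\text{easy},\,pD\in\cdot\,)$ obey the same upper and lower bounds with rate $J(d,0)/c$. In particular, $S/N$ obeys the large-deviation principle with rate function*

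$$\phi(s)=\frac1c\min\{J(d,h):\ c-d+h=2cs\},\qquad0\le s\le1. \tag{20}$$

*Proof.* Every graph has a frame, and there are $O(N^3)$ size vectors. By compactness, the bound of (13) by $\Phi$ is uniform. This gives the upper bounds.

For the lower bounds we first show that $\beta$ is attained. The argument uses normalization, as O'Connell did for the giant component [23]. The case $h=0$ is trivial. Given $h>0$, choose $\ell$ with $h=\ell(1-\zeta(\ell))$, and consider an ER graph on $\lfloor c_1(\ell)n\rfloor$ vertices. For some size vector, (13) is at least of order $n^{-3}$. By Lemma 5(b), these vectors converge after rescaling to $\Pi_1$, where $\Phi=0$. All three weights must then reach their bounds. In particular $W_\beta$ attains $\beta(h)$.

Now take a maximizer in (19) and $\varepsilon>0$. By Lemma 5(a), an arbitrarily small perturbation gives $d,a>0$, $0<u<u_0(h)$ and $d+2a+2u+h<c$. If $h$ was zero, we keep it zero. At the perturbed point all three exponents are attained. Adding the leftover vertices to $\mathcal I$ gives sizes for which (13) is at least $e^{-n(J+\varepsilon)}$.

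If $\chi>\varepsilon n$, then $G$ has $m\ge\varepsilon n/2$ disjoint cycles of bounded length. This has probability at most $O(1)^m/m!=e^{-\Omega(n\ln n)}$. A graph has at most $4^N$ frames, so such graphs contribute negligibly to (13). By Lemma 1, every other graph has at most $3^{\varepsilon n}$ frames. Letting $\varepsilon\to0$ proves the lower bounds. Equation (20) follows from (2). ∎

**Theorem 2.** *For $c>e$, let $\ell>0$ be the unique solution of $c_2(\ell)=c$, and put $\xi=\xi_2$. Then $\Pr(\text{easy})=e^{-N\gamma(c)+o(N)}$, where*

$$\gamma(c)=\xi+\ell-\ln\frac c{\sqrt\theta}-\frac{(\xi+\ell)^2-\theta-2\ell(\zeta-\xi)}{2c}>0. \tag{21}$$

*As $c\downarrow e$,*

$$\gamma(c)\sim\frac1{24e}\Big(\frac{12(c-e)}{5e}\Big)^{5/2}. \tag{22}$$

*Proof.* Theorem 1 and Lemma 5(c) give $c\gamma=-\Phi(\Pi_2)>0$. At $\Pi_2$ we have $u=\theta/2$, $i+a=c-\theta$ and $a+\theta=c-\xi-\ell$. Also

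$$B=(i+a)\big(1-\tfrac12\ln\theta\big)+\ell(\xi-\zeta),\qquad R=\tfrac\theta2(1-\ln\theta)+\tfrac{\theta^2}4 .$$

Substitution in (14) gives (21). For small $\ell$, we have $c_2=e(1+5\ell^2/12)+O(\ell^3)$ and $\delta_2\sim\ell^3/4$. Integrating (18) gives $c\gamma\sim\ell^5/24$, which is (22). ∎

### B. Distance between the conditional distributions

Let $P_{\rm e}$ and $P_{\rm h}$ be the distributions of $S$ conditioned on easy and on hard instances.

**Theorem 3.**

*(a) For $0<c<e$, $\ \|P_{\rm e}-P_{\rm h}\|_{\rm TV}\to0$.*

*(b) For $c>e$, $S/N$ concentrates exponentially at $s_{\rm e}$ under $P_{\rm e}$ and at $s_{\rm h}$ under $P_{\rm h}$, where*

$$\begin{aligned}c(1-s_{\rm e})&=\xi_2+\ell+\theta/2&&\text{with }c_2(\ell)=c,\\ c(1-s_{\rm h})&=\zeta-\zeta^2/2+\theta&&\text{with }c_1(\ell)=c.\end{aligned} \tag{23}$$

*These values satisfy*

$$s_{\rm e}<1-\frac3{2c}<s_{\rm h},$$

*and hence $\|P_{\rm e}-P_{\rm h}\|_{\rm TV}\ge1-e^{-\Omega(N)}$.*

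*Proof of (b).* Theorem 1 and Lemma 5 give exponential concentration at the values belonging to $\Pi_2$ and $\Pi_1$. By (2) we have $c(1-s)=i+u$, which is (23). The second right side is below $\frac32$, because $\zeta-\zeta^2/2<\frac12$ and $\theta<1$. The first equals $\frac32$ at $\ell=0$. Its derivative is $[2(1-\xi_2)-L(\xi_2+\theta)]/2$, which is positive by (16).

*Proof of (a).* We show that $P_{\rm h}$ is asymptotically a mixture of shifts of $P_{\rm e}$, and that fixed shifts are invisible. Let $W<1$ solve $We^W=c$.

*Step 1: an exact identity.* Let $b_m(G)$ count the $m$-sets of vertices that are missed by some maximum matching. Deleting the edges inside $\mathcal H$ turns any graph into an easy one, in which $M$ is a maximum matching that misses $\mathcal H$.

Conversely, suppose a maximum matching of an easy graph misses an $m$-set. A minimum cover has one vertex on each matching edge, so it avoids this set. If we insert a bicritical graph on the set, the argument of Lemma 1 shows that the set becomes $\mathcal H$, and $S$ grows by $m$. The two operations are inverse to each other, so

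$$\Pr(H=m,\ S=t+m)=Z_m\,\mathbb E\big[b_m\,\mathbf 1\{\text{easy},\ S=t\}\big]. \tag{24}$$

*Step 2: concentration of $b_m$.* Call a vertex *avoidable* if some maximum matching misses it. A vertex $v$ is avoidable in $G$ exactly when none of its neighbors is avoidable in $G-v$. Iterating this rule to depth $l$ gives upper and lower bounds on its indicator that depend only on the ball of radius $l$ around $v$.

The vertex averages of these bounds converge in probability to iterates of $\pi\mapsto e^{-c\pi}$ started from $0$ and $1$. For $c<e$ both sequences of iterates tend to $W/c$ [3]. Thus $b_1/N\to W/c$ in probability. Deleting uniformly chosen vertices leaves an ER graph. Applying the last statement $m$ times therefore gives

$$b_m\Big/\binom Nm\to(W/c)^m\quad\text{in probability, and hence in mean}. \tag{25}$$

*Step 3: tightness of $H$.* Fix $\delta>0$ with $W+\delta<1-\delta$. By Theorem 1 and Lemma 5(b), there is a sequence $\varepsilon_N\to0$ such that $H\le\varepsilon_Nn$ with high probability. Choose $l$ so that the upper bound of Step 2 counts at most $(W+\delta/2)n$ vertices with high probability.

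Ball sizes have bounded second moment. By the Cauchy–Schwarz inequality, deleting the edges inside $\mathcal H$ therefore changes only $o(n)$ balls with high probability. Outside an event of vanishing probability, the associated easy graph thus has $b_m\le b_1^m/m!\le[(W+\delta)n]^m/m!$.

In (11) we use $0\le f(x)\le x^2e^{|x|}/2$ and $m\sqrt w|\mathsf X|\le\delta\mathsf X^2/2+m^2w/(2\delta)$. This gives

$$Z_m\le m!\,w^me^{m^2w/(2\delta)}(1-\delta)^{-m-1/2}.$$

By the bijection of Step 1, the probability that $H=m$ outside the exceptional event is at most

$$(1-\delta)^{-1/2}\Big[(1+o(1))\frac{W+\delta}{1-\delta}\Big]^m,$$

uniformly for $m\le\varepsilon_Nn$. So $H$ is tight.

*Step 4: the mixture.* A bicritical graph on $m$ vertices has at least $m$ edges, with equality exactly for unions of odd cycles. Hence $Z_m\binom Nm(W/c)^m\to\mu_m$, where

$$\sum_m\mu_mz^m=\exp\sum_{j=3,5,\dots}\frac{(Wz)^j}{2j}.$$

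For each fixed $m$, (24) and (25) give

$$\sum_t\big|\Pr(H=m,\,S=t+m)-\mu_m\Pr(\text{easy},\,S=t)\big|\to0 .$$

Together with tightness, this yields

$$\Pr(\text{easy})\to\Big(\sum_m\mu_m\Big)^{-1}=e^{W/2}\Big(\frac{1-W}{1+W}\Big)^{1/4}\in(0,1). \tag{26}$$

(This limit can also be read off from the known cycle statistics of the core [7,8].) It follows that $P_{\rm h}$ is within $o(1)$ in total variation of the mixture of the shifts of $P_{\rm e}$ by $m\ge1$, with weights proportional to $\mu_m$.

*Step 5: smoothing.* Condition on all components with at least three vertices. This fixes whether $G$ is easy. It also fixes $S-j$, where $j$ is the number of isolated edges. The number $N'$ of remaining vertices exceeds $e^{-c}N/2$ with high probability, and by (26) this stays true for easy graphs.

The ratio of the conditional probabilities of $j+1$ and $j$ is

$$\frac{w(N'-2j)(N'-2j-1)}{2(j+1)}.$$

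It decreases in $j$, so the law is unimodal. At the mode, both $j$ and $N'-2j$ are of order $N$, so the ratio is $1+o(1)$ within any fixed distance of the mode. The largest atom therefore tends to zero. For a unimodal law on the integers, this atom equals the total variation distance to its unit shift. Thus $P_{\rm e}$ is asymptotically invariant under each fixed shift, and Step 4 completes the proof. ∎

### C. Relation to graph structure

The proofs show why the two phases differ. For $c<e$, hardness is caused by a few odd cycles. They change $S$ by $O(1)$, which the fluctuations of the isolated edges conceal.

For $c>e$, a typical graph has an extensive bicritical part, described by $\Pi_1$. The rate $\gamma(c)$ is realized by graphs of type $\Pi_2$. These have no bicritical part, but contain an extensive *bipartite* block of minimum degree at least two with a perfect matching, namely layer 3 of Lemma 4. This state is metastable in the following sense.

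**Corollary.** *For every $c>e$, the function $J$ has a strict local minimum of height $c\gamma(c)>0$ on the boundary $h=0$. In particular $J$ is not convex.*

*Proof.* At $\Pi_2$, (17) gives $\partial_h\Phi-\partial_d\Phi=\frac12\ln\theta<0$. For $(d,h)$ close to its value at $\Pi_2$, the maximizers in (19) are close to $\Pi_2$. If $h>0$, transferring $h$ to $d$ therefore increases $\Phi$ strictly. On the face $h=0$, the point $\Pi_2$ is the unique maximizer. So the local minimum is strict, and it is not global because $\min J=0$. ∎

## V. Summary and discussion

We have determined the large deviations of the optimal simplex cost of the relaxed VC problem at every average degree. The total variation distance between the cost distributions of easy and hard instances has limit $0$ in the RS phase and limit $1$ in the RSB phase. In the RSB phase, easy instances form a metastable state whose exponential rate sets in with exponent $5/2$.

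Some consequences hold for all solvers. Any simplex variant started from the slack basis of (1) needs at least $S$ pivots. It therefore finishes within $sN$ pivots with probability at most $\exp[-N\min_{s'\le s}\phi(s')+o(N)]$. For $c>e$, no LP solver returns an integer optimum with probability above $e^{-N\gamma(c)+o(N)}$.

We have not analyzed the particular rules of lp_solve and CPLEX used in [10], where hardness is judged from the solution that the solver returns. Some restriction on the rule is necessary for Theorem 3(a). A component that is a path on three vertices can be solved by one valid pivot or by two, and such components exist with high probability. A contrived rule can thus encode hardness in the parity of its pivot count.

The distance at $c=e$ itself remains open, although Theorem 1 covers that value. Equation (22) suggests that the crossover takes place in a window $|c-e|\sim N^{-2/5}$.
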